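# Indecomposable double leaves for $SL_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Libedinsky and Patimo constructed bases of the Hom spaces between indecomposable objects of the affine Hecke category of $SL_3$ in characteristic zero. We construct such bases for every $SL_n$ on the lowest two-sided cell, which has density one in the affine Weyl group. For spherical elements the basis is given in closed form by dotted ladders indexed by rigged configurations. The rest of the cell is obtained from these ladders and a finite table depending only on $n$. For spherical elements in positive characteristic, the same ladders reduce the problem to morphisms of degree zero.

## 1. Introduction

### 1.1. The problem and earlier work

Fix $n\ge3$ and a field $\Bbbk$. Let $W$ be the affine Weyl group of type $\tilde A_{n-1}$, let $B_x$ ($x\in W$) be the indecomposable objects of its Hecke category, and let $R$ be the polynomial ring of the realization. We write $\operatorname{Hom}$ for morphisms of all degrees.

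The problem is to find an explicit $R$-basis of $\operatorname{Hom}(B_x,B_y)$. It suffices to find *systems of leaves* for $B_x$ and $B_y$. Such a system consists, for each $z$, of a set $\mathcal L_z(B_x)$ of morphisms $B_z\to B_x$ that is an $R$-basis modulo lower terms. The *double leaves*
$$\psi\circ\overline{\varphi},\qquad z\in W,\quad \varphi\in\mathcal L_z(B_x),\quad \psi\in\mathcal L_z(B_y),\tag{1.1}$$
then form a basis of $\operatorname{Hom}(B_x,B_y)$ (Corollary 2.2). The bar denotes duality, which flips diagrams upside down.

In characteristic zero the problem is solved for $\tilde A_1$ by work of Elias [E1] and for $\tilde A_2$ by Libedinsky and Patimo [LP, Theorem 3]. Patimo [Pa] obtained an analogue for finite Grassmannians, and Libedinsky and Williamson [LW] gave a general framework. To my knowledge, no other irreducible affine type has been treated, even on its lowest cell.

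Several related results are known.

- Light leaves [Li, EW], singular light leaves [EKLP] and light ladders [E2] give bases for objects of Bott–Samelson type, which are usually decomposable.
- Most Kazhdan–Lusztig polynomials of type $\tilde B_2$ are computed in [BBP].
- For spherical elements, the graded ranks are known by Lusztig [Lu]. Ginzburg [Gi] describes the Hom spaces in terms of the dual group.
- The closely related problem of higher Specht bases for Garsia–Procesi modules is treated for three-row and hook shapes in [CGH].

### 1.2. The geometric model

Let $G=SL_n(\mathbb C((t)))$. Let $(\Lambda_j)_{j\in\mathbb Z}$ be the standard decreasing lattice chain, with $\Lambda_0=\mathbb C[[t]]^n$ and $\Lambda_{j+n}=t\Lambda_j$. Let $P_j$ be the stabilizer of $\Lambda_j$, and put $I=\bigcap_jP_j$.

We realize the Hecke category as the category of $I$-equivariant parity complexes on $G/I$, with $R=H_I^\bullet(\mathrm{pt};\Bbbk)$. This is equivalent to the diagrammatic category [RW, §10]. One may replace $I$ by its central extension, which gives the realization of [LP], and one may add loop rotation. Our morphisms are equivariant for these groups, and the proofs are unchanged.

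Partitions $\lambda,\mu,\kappa,\eta$ have at most $n$ rows. We write $\le$ for dominance order and $\lambda'$ for the transpose. If $|\lambda|=N$, let $\mathrm{Gr}_\lambda\subset G/P_N$ be the $P_0$-orbit of the lattice $L^\lambda=\bigoplus_j t^{\lambda_j}\mathbb C[[t]]e_j$. Let $\mathcal E_\lambda$ be its indecomposable parity sheaf. In characteristic zero, $\mathcal E_\lambda=\mathrm{IC}_\lambda$.

The preimage of $\overline{\mathrm{Gr}}_\lambda$ under $\varpi:G/I\to G/P_N$ is the Schubert variety of an element $\theta(\lambda)$, which we call *spherical*. We have $B_{\theta(\lambda)}=\varpi^*\mathcal E_\lambda[\binom n2]$. For $n=3$ these are the elements $\theta(\cdot,\cdot)$ of [LP], up to diagram automorphism.

### 1.3. The ladders

**Rungs.** For $a\in\mathbb Z^k$ with sum $N$, put
$$Y_a=\{\Lambda_0=L_0\supset L_1\supset\dots\supset L_k:\ tL_{i-1}\subset L_i,\ \dim L_{i-1}/L_i=a_i\}.$$
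This is an iterated Grassmann bundle, empty unless $0\le a_i\le n$ for all $i$. Set $\pi_a(L_\bullet)=L_k$ and $C_a=\pi_{a*}\Bbbk[\dim Y_a]$.

The map $\pi_a$ is semismall, so $C_a$ is perverse [MV]. Its image is $\overline{\mathrm{Gr}}_\eta$, where $\eta'$ is the decreasing rearrangement of $a$, and it is an isomorphism over $\mathrm{Gr}_\eta$. Its fibres are Spaltenstein varieties, which have affine pavings [BO], so $C_a$ is parity. Thus $\mathcal E_\lambda$ is a summand of $C_{\lambda'}$. Fix an inclusion $\mathrm{in}_\lambda$ and a projection $\mathrm{pr}_\lambda$. They are unique up to scalars in characteristic zero.

Let $\alpha_1,\dots,\alpha_{k-1}\in\mathbb Z^k$ be the simple roots of $\mathfrak{gl}_k$, with Cartan matrix $(c_{ij})$. Define
$$Z^r_{i,a}=\{(L,L')\in Y_a\times Y_{a-r\alpha_i}:\ L_i\subset L_i',\ L_j=L_j'\text{ for }j\ne i\}.$$
This is also an iterated Grassmann bundle. Compared with $Y_a$, one additionally chooses $L_i'/L_i\subset L_{i-1}/L_i$, and one then chooses $L_{i+1}$ between $tL_i'$ and $L_i$. So, when it is nonempty,
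$$\dim Z^r_{i,a}=\dim Y_a+r(a_i-a_{i+1}-r)=\tfrac12(\dim Y_a+\dim Y_{a-r\alpha_i}).$$

Let $h$ be a homogeneous symmetric polynomial in $r$ variables, evaluated on the Chern roots of $L_i'/L_i$. By [CG, §8.6], the class $(-1)^{r(a_i-r)}h\cap[Z^r_{i,a}]$ defines a morphism
$$F_i^r(h):C_a\longrightarrow C_{a-r\alpha_i}$$
of degree $2\deg h$. In the language of [CKM], it is a ladder rung of thickness $r$ decorated by $h$. We write $h_d$ for the complete symmetric polynomial of degree $d$.

**Rigged configurations.** Let $\mu\le\lambda$ and $k=\lambda_1$. Pad $\mu'$ with zeros to length $k$, and put $m_i=\#\{j:\mu_j=i\}$. A *configuration* is a tuple of partitions $\nu=(\nu^{(1)},\dots,\nu^{(k-1)})$, with any numbers of rows, such that
$$\lambda'=\mu'-\sum_i|\nu^{(i)}|\alpha_i .$$
A *row* $\rho=(i,j)$ of $\nu$ has colour $i_\rho=i$ and length $r_\rho=\nu^{(i)}_j>0$. Put
$$\langle\rho,\sigma\rangle=c_{i_\rho i_\sigma}\min(r_\rho,r_\sigma).$$
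A *rigging* assigns to each row an integer $J_\rho$ with
$$0\le J_\rho\le m_{i_\rho}-\sum_\sigma\langle\rho,\sigma\rangle.\tag{1.2}$$
These integers must weakly increase in $j$ among rows of equal colour and length. Let $\mathrm{RC}(\lambda,\mu)$ be the set of pairs $(\nu,J)$.

Order the rows **first by $j$ and then by colour**, and list them as $\rho_1<\dots<\rho_l$. Define
$$d_\rho=J_\rho+r_\rho+\sum_{\sigma<\rho}\langle\rho,\sigma\rangle.\tag{1.3}$$
For $\rho=(i,j)$ of length $r$, with $\nu^{(0)}=\nu^{(k)}=\emptyset$, this equals
$$J_\rho+\sum_{b\le j}\max(r-\nu^{(i-1)}_b,0)+\sum_{b<j}\max(r-\nu^{(i+1)}_b,0).$$
In particular $d_\rho\ge0$. The *ladder* of $(\nu,J)$ is
$$\Psi_{\nu,J}=\mathrm{pr}_\lambda\circ F_{\rho_1}\circ\cdots\circ F_{\rho_l}\circ\mathrm{in}_\mu:\ \mathcal E_\mu\to\mathcal E_\lambda,\qquad F_\rho=F^{r_\rho}_{i_\rho}(h_{d_\rho}).$$

We use the Kirillov–Reshetikhin formula for the Kostka–Foulkes polynomial ([KR], [KSS, §2.2]):
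$$K_{\lambda\mu}(q)=\sum_{(\nu,J)\in \mathrm{RC}(\lambda,\mu)}q^{\sum_\rho d_\rho}.\tag{1.4}$$
The exponent equals $\sum J_\rho+\frac12\sum_{\rho,\sigma}\langle\rho,\sigma\rangle$, which is the statistic of those references. They also require the upper bound in (1.2) to be nonnegative for lengths that do not occur in $\nu^{(i)}$. This is automatic. As a function of the length, with value $0$ at $0$, the bound is concave on each interval whose interior contains no part of $\nu^{(i)}$, and it is nondecreasing after the largest part.

For example, take $n=4$, $\lambda=(2,2)$ and $\mu=(1^4)$. The two ladders are given by $F_1^2(h_2)$ and $F_1^1(h_1)F_1^1(h_3)$, matching $K_{\lambda\mu}=q^2+q^4$.

**Dots.** Suppose $\varpi(z)\in\mathrm{Gr}_\mu$. Choose a reduced word for $\theta(\mu)$ and a reduced subword for $z$. Let $\delta_z:B_z\to B_{\theta(\mu)}$ be the diagram with a dot on each omitted strand, composed with the inclusion of $B_z$ and the projection to $B_{\theta(\mu)}$.

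### 1.4. Results

**Theorem A.** *Let $\operatorname{char}\Bbbk=0$. For every $n$ and $\lambda$, the sets*
$$\mathcal L_z(B_{\theta(\lambda)})=\{\varpi^*\Psi_{\nu,J}\circ\delta_z:\ (\nu,J)\in\mathrm{RC}(\lambda,\mu)\},\qquad \varpi(z)\in\mathrm{Gr}_\mu,\ \mu\le\lambda,$$
*form a system of leaves.*

The lowest two-sided cell $\mathbf c_0$ consists of the elements having the longest element of some maximal proper standard parabolic subgroup as a reduced factor. It contains all alcoves outside a bounded neighbourhood of the walls of the finite Weyl chambers, so it has density one. Up to rotation of the Dynkin diagram, its elements are the $u_1^{-1}\theta(\lambda)u_2$, where each $u_i$ runs over $(n-1)!$ *primitive* elements (§6).

**Theorem B.** *Let $\operatorname{char}\Bbbk=0$. For each $n$ there is a finite table of subexpressions of primitive elements, independent of $\lambda$, with the following property. Attaching the tabulated pieces to both sides of the ladders $\Psi_{\nu,J}$, by formula (6.3), gives a system of leaves for $B_{u_1^{-1}\theta(\lambda)u_2}$. Consequently (1.1) is an $R$-basis of $\operatorname{Hom}(B_x,B_y)$ for all $x,y\in\mathbf c_0$. No table is needed when $\ell(u_1),\ell(u_2)\le1$.*

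For $n=3$, the cell $\mathbf c_0$ is exactly the region "beyond the walls" of [LP], and all primitive elements have length at most one.

Now let $\Bbbk$ be arbitrary. For $\kappa\le\lambda$, choose a set $\Xi_{\kappa\lambda}$ of degree-zero morphisms $\mathcal E_\kappa\to\mathcal E_\lambda$ that is a basis of the degree-zero morphisms modulo lower terms (see §5).

**Theorem C.** *In every characteristic, the morphisms*
$$\varpi^*(\chi\circ\Psi_{\nu,J})\circ\delta_z,\qquad \varpi(z)\in\mathrm{Gr}_\mu,\quad \mu\le\kappa\le\lambda,\quad \chi\in\Xi_{\kappa\lambda},\quad(\nu,J)\in\mathrm{RC}(\kappa,\mu),$$
*form a system of leaves for $B_{\theta(\lambda)}$.*

Under geometric Satake [MV], $\mathcal E_\lambda$ is the tilting $GL_n$-module $T(\lambda)$, and the $\chi$ are ordinary homomorphisms of tilting modules. If $T(\lambda)$ is simple, Theorem A therefore holds verbatim. Theorem C goes beyond [LP] already for $n=3$.

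**Scope.** We do not treat the complement of $\mathbf c_0$. For $n=3$ it consists of the wall elements, whose leaves from [LP] can be combined with ours in (1.1). The tables in Theorem B come from finite linear algebra, and we give no closed formula for them. Theorem C takes the degree-zero data as input. Finally, we do not claim that the ladders belong to a classical light leaves basis.

**Method.** The correspondences $Z^r_{i,a}$ are those of Ginzburg [CG], and the induction in Proposition 4.2 follows Nakajima [Na]. The quasi-particle currents and correlation functions of §3 come from Feigin–Stoyanovsky [FS] and Georgiev [Ge]. Ardonne, Kedem and Stone [AKS, AK] used them to compute graded multiplicities in fusion products.

The usual quasi-particle monomials involve negative powers of the loop variable. These would be negative powers of Chern classes, so they do not define morphisms. The main new step is a leading-term algorithm that cycles through the colours. It needs only nonnegative powers and works over every field.

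## 2. Systems of leaves

Let $P,Q\supset I$ be parahoric subgroups. For a $P$-orbit $j_O:O\hookrightarrow G/Q$, let $\mathcal E_O$ be its indecomposable parity sheaf. Put $\Delta_O=j_{O!}\Bbbk[\dim O]$ and $\nabla_O=j_{O*}\Bbbk[\dim O]$.

A *system of leaves* for a $P$-equivariant parity complex $A$ consists of sets $\mathcal L_O(A)$ of homogeneous morphisms $\psi:\mathcal E_O\to A$ that induce isomorphisms
$$\bigoplus_{\psi\in\mathcal L_O(A)}\Bbbk_O[\dim O-\deg\psi]\xrightarrow{\ \sim\ }j_O^!A .$$
Equivalently, at one point of $O$, the $\psi$ send a generator of the one-dimensional non-equivariant costalk of $\mathcal E_O$ to a basis of the costalk of $A$.

For $P=Q=I$, this says that $\mathcal L_z(A)$ is an $R$-basis of $\operatorname{Hom}(\Delta_z,A)=\operatorname{Hom}_{\not<z}(B_z,A)$, as in §1.1.

By parity, the maps $\operatorname{Hom}(\mathcal E_O,A)\to\operatorname{Hom}(\Delta_O,A)$ and $\operatorname{Hom}(A,\mathcal E_O)\to\operatorname{Hom}(A,\nabla_O)$ are surjective [JMW, §2]. In particular, systems of leaves exist.

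**Lemma 2.1.** *Let $\Phi$ be a graded cohomological functor from $D^b_P(G/Q)$ to graded modules over a ring. Suppose that, for each $O$, a homogeneous subset $\Sigma_O\subset\Phi(\mathcal E_O)$ maps to a basis of $\Phi(\nabla_O)$. Then the elements $\Phi(\psi)\xi$, for $\psi\in\mathcal L_O(A)$ and $\xi\in\Sigma_O$, form a basis of $\Phi(A)$.*

*Proof.* Order the orbits in the support of $A$ so that each $\iota_b:O_1\cup\dots\cup O_b\hookrightarrow G/Q$ is closed. Put $A_b=\iota_{b*}\iota_b^!A$. For $O=O_b$ there is a triangle
$$A_{b-1}\to A_b\to j_{O*}j_O^!A\cong\bigoplus_\psi\nabla_O[-\deg\psi]\xrightarrow{+1}.$$
By adjunction, each $\psi\in\mathcal L_O(A)$ factors through $A_b$. Its composite to the third term is the natural map from $\mathcal E_O$ to the summand indexed by $\psi$. So the proposed elements lift a basis of $\Phi$ of the third term. The long exact sequence therefore breaks into short exact sequences, and the lemma follows by induction on $b$. ∎

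**Corollary 2.2.** *Given systems of leaves for $B_x$ and $B_y$, the morphisms (1.1) form an $R$-basis of $\operatorname{Hom}(B_x,B_y)$.*

*Proof.* Take $\Phi=\operatorname{Hom}(B_x,-)$. By Verdier duality, the $\overline\varphi$ map to an $R$-basis of $\operatorname{Hom}(B_x,\nabla_z)$. ∎

## 3. A spanning theorem for current algebras

Let $\mathfrak n$ be the Lie algebra of strictly lower triangular $k\times k$ matrices, and let $f_i=E_{i+1,i}$. For a matrix unit $X\in\mathfrak n$, put $X_d=X\otimes\tau^d$. Let $U_{\mathbb Z}\subset U(\mathfrak n_{\mathbb Q}[\tau^{\pm1}])$ be the ring generated by the divided powers $X_d^{(r)}$.

If $\mathsf x,\mathsf y$ are two of the elements $X_d$, then $[\mathsf x,\mathsf y]$ commutes with both, and
$$\mathsf x^{(r)}\mathsf y^{(s)}=\sum_b \mathsf y^{(s-b)}[\mathsf x,\mathsf y]^{(b)}\mathsf x^{(r-b)}.\tag{3.1}$$
Hence ordered products of divided powers form a PBW basis of $U_{\mathbb Z}$.

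Put $U=U_{\mathbb Z}\otimes\Bbbk$, and define subalgebras $U^{\ge0}$, $U^{0}$, $U^{\le0}$ by restricting $d$. By (3.1), each of these four algebras is generated by the $f_{i,d}^{(r)}$ that it contains.

Define the *current*
$$f_i^{(r)}(y)=\frac1{r!}\Big(\sum_{d\in\mathbb Z}f_{i,d}\,y^d\Big)^r=\sum_d f_i^{(r)}[d]\,y^d .$$
Thus $f_i^{(r)}[d]$ is the formal sum of all monomials $\prod_ef_{i,e}^{(b_e)}$ with $\sum b_e=r$ and $\sum eb_e=d$. This makes sense over $\Bbbk$. Let $F_i^{(r)}[d]\in U^{\ge0}$ be the finite subsum that uses only $e\ge0$.

**Proposition 3.1.** *Let $M$ be a $\mathbb Z^k$-graded $U^{\ge0}$-module, with $f_{i,d}$ of weight $-\alpha_i$. Suppose that $M$ is generated by a vector $v$ of weight $\mu'$, and that*
$$F_i^{(r)}[d]\,v=0\qquad\text{for } r\ge1,\ d>m_i-r.\tag{3.2}$$
*Then $M_{\lambda'}\big/\sum_{i,\,r\ge1}f_{i,0}^{(r)}M_{\lambda'+r\alpha_i}$ is spanned by the vectors*
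$$F^{(r_{\rho_1})}_{i_{\rho_1}}[d_{\rho_1}]\cdots F^{(r_{\rho_l})}_{i_{\rho_l}}[d_{\rho_l}]\,v,\qquad(\nu,J)\in\mathrm{RC}(\lambda,\mu).\tag{3.3}$$

We will show that every nonzero functional on this quotient is nonzero on one of the vectors (3.3).

### 3.1. Smooth functionals

Let $\widehat M=U\otimes_{U^{\ge0}}M$. Call a functional $\phi$ on $\widehat M$ *smooth* if it is supported on one weight space and there is a $D\ge0$ such that $\phi X_d^{(r)}=0$ for all $X$, all $r\ge1$ and all $d<-D$.

By (3.1), the span $\mathcal N$ of the smooth functionals is a right $U$-module. For $\phi\in\mathcal N$ we have $\phi f_i^{(r)}(y)\in\mathcal N((y))$. Let $o_\phi(i,r)\in\mathbb Z\cup\{\infty\}$ be the lowest exponent in this series. Currents of the same colour commute.

**Lemma 3.2.** *Let $\phi\in\mathcal N$.*

*(a) If $i\ne j$ and $e=-c_{ij}\min(r,s)$, then $(y-w)^e\,\phi\,[f_i^{(r)}(y),f_j^{(s)}(w)]=0$.*

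*(b) If $\phi f_i^{(r')}(y)=0$ for all $r'>r$, then $\phi f_i^{(r)}(y)f_i^{(s)}(w)$ is divisible by $(y-w)^{2s}$ in $\mathcal N[[y,w]][y^{-1},w^{-1}]$.*

*(c) If $o_\phi(i,r)\ge0$ for all $r\ge1$, then $\phi f_{i,d}^{(r)}=0$ for all $r\ge1$ and $d<0$. If $o_\phi(i,r)=\infty$ for all $r\ge 1$, the same holds for all $d$.*

*Proof.* (a) It suffices to check the identity in the right module $U_{\mathbb Z}\big/\sum_{d<-D,\,r\ge1}X_d^{(r)}U_{\mathbb Z}$. This module is torsion-free by PBW, so we may work over $\mathbb Q$. With $X=[f_i,f_j]$ and $X(y)=\sum_d X_dy^d$, we have
$$[f_i(y)^r,f_j(w)]=r\sum_{b\in\mathbb Z}(w/y)^b\,X(y)f_i(y)^{r-1}.$$
This is killed by $y-w$. Hence $\prod_{b=1}^s(y-w_b)$ kills $[f_i(y)^r,f_j(w_1)\cdots f_j(w_s)]$. Setting every $w_b=w$ gives the identity with exponent $s$, and symmetry gives it with exponent $r$. If $c_{ij}=0$, the currents commute.

(b) Each homogeneous component of the series is a Laurent polynomial. So it suffices to substitute $w=y+\epsilon$ and prove divisibility by $\epsilon^{2s}$. Write
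$$f_i(y+\epsilon)=f+\epsilon g+\epsilon^2h(\epsilon),\qquad f=f_i(y).$$
The three series commute and have integer coefficients in the $f_{i,d}$, so their divided powers are defined.

For $b\ge1$, the coefficient of $\epsilon^b$ in $f_i^{(r+b)}(y+\epsilon)$ is $f^{(r)}g^{(b)}$ plus terms containing some $f^{(r')}$ with $r'>r$. Hence $\phi f^{(r)}g^{(b)}=0$. Also $\phi f^{(r)}f^{(a)}=0$ for $a\ge1$. Now apply $\phi f^{(r)}$ to
$$f_i^{(s)}(y+\epsilon)=\sum_{a+b+c=s}\epsilon^{b+2c}f^{(a)}g^{(b)}h(\epsilon)^{(c)}.$$
Only the term $c=s$ survives.

(c) The sum $f_i^{(r)}[dr]$ consists of $f_{i,d}^{(r)}$ and of monomials containing a factor $f_{i,e}^{(b)}$ with $e<d$ and $0<b<r$. Both claims follow by induction on $r$. ∎

For a smooth $\phi\ne0$, define the *step of colour $i$* as follows. Take the largest $r\ge0$ with $\phi f_i^{(r)}(y)\ne0$. It exists because the weights of $\widehat M$ lie in $\mu'-\sum_i\mathbb N\alpha_i$. Put $d=o_\phi(i,r)$ and
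$$\phi^\sharp=\phi f_i^{(r)}[d]\ne0 .$$
If $r=0$, then $\phi^\sharp=\phi$.

**Lemma 3.3.** *For all $j$ and $s$,*
$$o_{\phi^\sharp}(j,s)\ge o_\phi(j,s)+c_{ij}\min(r,s).$$

*Proof.* The series $S=\phi f_i^{(r)}(y)f_j^{(s)}(w)$ has $y$-order at least $d$, and its coefficient of $y^d$ is $\phi^\sharp f_j^{(s)}(w)$.

Suppose $j\ne i$. By Lemma 3.2(a), $(y-w)^eS$ has $w$-order at least $o_\phi(j,s)$. Its coefficient of $y^d$ is $(-w)^e\phi^\sharp f_j^{(s)}(w)$, which gives the claim.

Suppose $j=i$. Then $S$ has $w$-order at least $o_\phi(i,s)$, and $S=(y-w)^{2s}S'$ by Lemma 3.2(b). Multiplication by $y-w$ changes neither the $y$-order nor the $w$-order, so $S'$ satisfies both bounds. The coefficient of $y^d$ in $S$ therefore has $w$-order at least $o_\phi(i,s)+2s$. ∎

### 3.2. Proof of Proposition 3.1

Take a nonzero functional on the quotient. By PBW, $\widehat M=U^{\le0}\otimes_{U^0}M$. So the functional extends to a functional $\phi$ on $\widehat M$ that is killed by all $X_d^{(r)}$ with $d\le0$ and $r\ge1$. This extension is smooth, and $o_\phi(i,s)\ge s$ for all $i$ and $s$.

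**The algorithm.** Starting from $\phi$, perform steps of colours
$$1,2,\dots,k-1,\quad 1,2,\dots,k-1,\quad\dots$$
Let $\nu^{(i)}_j$ and $d_{(i,j)}$ be the values of $r$ and $d$ at the $j$-th step of colour $i$. By Lemma 3.3, an infinite order stays infinite. Hence each $\nu^{(i)}$ is weakly decreasing.

For weight reasons, there is eventually a full round in which every step has $r=0$. By Lemma 3.2(c), the final functional is then killed by all the generators $f_{i,d}^{(r)}$, $r\ge 1$. It is nonzero and $\widehat M=Uv$, so it is nonzero on $v$. In particular, $\nu$ is a configuration for $(\lambda,\mu)$.

Define $J_\rho$ by (1.3). We must show that $J$ is a rigging and that each $f^{(r)}_i[d]$ used in the algorithm can be replaced by $F^{(r)}_i[d]$.

Fix a row $\rho=(i,j)$ of length $r$, and let $\phi_\rho$ be the functional just before its step. Iterating Lemma 3.3 gives
$$o_{\phi_\rho}(i,s)\ge s+\sum_{\sigma<\rho}c_{i\,i_\sigma}\min(s,r_\sigma).\tag{3.4}$$

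**Negative powers do not contribute.** The row $\rho$ is preceded by $j-1$ rows of colour $i$, each of length at least $r$. It is also preceded by at most $j$ rows of colour $i-1$ and at most $j-1$ rows of colour $i+1$. For $s\le r$, the right side of (3.4) is therefore at least
$$s+2(j-1)s-js-(j-1)s=0 .$$
For $s>r$ the left side is infinite. By Lemma 3.2(c),
$$\phi_\rho f_i^{(r)}[d_\rho]=\phi_\rho F_i^{(r)}[d_\rho].$$
This holds for every row, so $\phi$ is nonzero on the vector (3.3) built from $(\nu,J)$.

**Lower bounds.** Taking $s=r$ in (3.4) gives $J_\rho\ge0$. Suppose $\rho'=(i,j+1)$ also has length $r$. Iterating Lemma 3.3 from $\phi_\rho$ to $\phi_{\rho'}$ gives
$$d_{\rho'}\ge d_\rho+\sum_{\rho\le\sigma<\rho'}\langle\rho',\sigma\rangle,$$
which says $J_{\rho'}\ge J_\rho$.

**Upper bound.** First note that, for every $\phi'\in\mathcal N$ and every colour $c$, the series $\phi'(f_c^{(s)}(y)v)$ has exponents at most $m_c-s$. To see this, split the current into its negative and nonnegative parts. The $b$-th divided power of the nonnegative part, applied to $v$, has degree at most $m_c-b$ by (3.2). The $(s-b)$-th divided power of the negative part has exponents at most $-(s-b)$.

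Now consider
$$S=\phi_\rho\Big(\prod_{\sigma\ge\rho}f_{i_\sigma}^{(r_\sigma)}(y_\sigma)\,v\Big),\qquad g=S\prod_{\substack{\rho\le\sigma<\sigma'\\ i_\sigma\ne i_{\sigma'}}}(y_\sigma-y_{\sigma'})^{-\langle\sigma,\sigma'\rangle},$$
with the currents written in increasing order. The coefficient of $\prod y_\sigma^{d_\sigma}$ in $S$ is nonzero. Since $S$ lies in a field of iterated Laurent series, $g\ne0$.

By Lemma 3.2(a), $g$ does not change when the currents are reordered. Moving a current to the first position bounds the exponents of its variable from below. Moving it to the last position bounds them from above. So $g$ is a Laurent polynomial, and the exponents of $y_\rho$ lie between
$$d_\rho\qquad\text{and}\qquad m_i-r-\sum_{\sigma>\rho,\ i_\sigma\ne i}\langle\rho,\sigma\rangle.\tag{3.5}$$

Let $\sigma>\rho$ have colour $i$, so that $\langle\rho,\sigma\rangle=2r_\sigma$. Move its current to the second position and apply Lemma 3.2(b), coefficient by coefficient in the other variables. This shows that $(y_\rho-y_\sigma)^{\langle\rho,\sigma\rangle}$ divides $g$.

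These factors are pairwise coprime, so the sum of their degrees is at most the width of the interval (3.5). Thus
$$d_\rho+\sum_{\sigma>\rho}\langle\rho,\sigma\rangle\le m_i-r .$$
Since $\langle\rho,\rho\rangle=2r$, substituting (1.3) gives the upper bound in (1.2). Hence $(\nu,J)\in\mathrm{RC}(\lambda,\mu)$. ∎

## 4. The homology of the fibres

Fix $\mu$ and $k\ge\mu_1$. Put
$$X_a=\pi_a^{-1}(L^\mu),\qquad M_a=H_*(X_a;\Bbbk),\qquad M=\bigoplus_aM_a .$$
The space $M_a$ is the costalk of $C_a$ at $L^\mu$. The morphism $F_i^r(h)$ acts on it by
$$(-1)^{r(a_i-r)}\,p_{2*}\big(h\cap p_1^!(-)\big),$$
where $p_1,p_2$ are the projections of $Z^r_{i,a}$ and $p_1^!$ is the refined pull-back [CG, §8.6].

Every $L\in X_a$ satisfies $L_i\supset t^iL_0+L^\mu$. Hence $X_{\mu'}$ is the single point at which equality holds for all $i$. Let $v$ be its class.

**Proposition 4.1.** *The algebra $U^{\ge0}$ acts on $M$ so that $\prod_ef_{i,e}^{(b_e)}$ acts by $F_i^r(h)$, where $r=\sum b_e$ and $h$ is the monomial symmetric polynomial having $b_e$ exponents equal to $e$. In particular, $F_i^{(r)}[d]$ acts by $F_i^r(h_d)$. The vector $v$ satisfies (3.2).*

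*Proof.* Let $T\subset GL_n$ be the diagonal torus, with $H_T^\bullet(\mathrm{pt};\mathbb Z)=\mathbb Z[\zeta_1,\dots,\zeta_n]$. The integral homology of $X_a$ is free and even. So $M^T=\bigoplus_aH_*^T(X_a;\mathbb Z)$ is free over $\mathbb Z[\zeta]$, and $M=M^T\otimes_{\mathbb Z[\zeta]}\Bbbk$. By localization, the classes of the fixed points form a basis of $M^T\otimes\mathbb Q(\zeta)$.

A fixed point is a sequence $S=(S_1,\dots,S_k)$ of subsets of $\{1,\dots,n\}$, where $S_i$ records the weights of $L_{i-1}/L_i$. The fixed points of $Z^r_{i,a}$ over $S$ correspond to the $r$-element subsets $\Omega\subset S_i\setminus S_{i+1}$. Let $S^\Omega$ be obtained from $S$ by moving $\Omega$ from $S_i$ to $S_{i+1}$. Comparing tangent weights in the two towers of Grassmann bundles of §1.3 gives
$$F_i^r(h)[S]=(-1)^{r(a_i-r)}\sum_\Omega h(\zeta_\Omega)\prod_{j\in\Omega}\frac{\prod_{b\in S_{i+1}}(\zeta_b-\zeta_j)}{\prod_{b\in S_i\setminus\Omega}(\zeta_b-\zeta_j)}\;[S^\Omega].$$

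For an ordered set, put $V(j_1,\dots,j_m)=\prod_{b<c}(\zeta_{j_c}-\zeta_{j_b})$. In the exterior algebra on symbols $\xi_{j,i}$, make the identification
$$V(S_1)\cdots V(S_k)\,[S]=\bigwedge_{i=1}^k\ \bigwedge_{j\in S_i}\xi_{j,i}.$$
It does not depend on the orderings of the $S_i$. List $\Omega$ first in $S_i$ and first in $S_{i+1}\cup\Omega$. The Vandermonde factors then absorb the fractions, and the exterior product absorbs the sign. We obtain
$$F_i^r(h)=\sum_{|\Omega|=r}h(\zeta_\Omega)\prod_{j\in\Omega}D_{j,i},\tag{4.1}$$
where $D_{j,i}$ is the even derivation that sends $\xi_{j,i}$ to $\xi_{j,i+1}$ and kills the other generators.

In particular, $F_i^1(h_d)=\sum_j\zeta_j^dD_{j,i}$. This is the action of $f_{i,d}$ on the tensor product of the evaluation modules $\bigwedge^{\mu_j}\mathbb Q^k$ at the points $\zeta_j$. For fixed $i$, the $D_{j,i}$ commute and square to zero. So (4.1) gives the stated formula for $\prod_ef_{i,e}^{(b_e)}$. These operators preserve $M^T$ and generate the integral form of $U^{\ge0}$. The action therefore descends to $M$.

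Finally, $D_{j,i}v=0$ unless $\mu_j=i$. By (4.1), the series
$$\prod_{j:\,\mu_j=i}(1-\zeta_jy)\cdot\sum_dF_i^r(h_d)v\;y^d$$
has no terms of degree greater than $m_i-r$ in $y$. Setting $\zeta=0$ gives (3.2). ∎

**Proposition 4.2.** *$M=U^{\ge0}v$.*

*Proof.* We show that $M_a\subset U^{\ge0}v$ by induction on $\sum_i ia_i$. We may assume $a\ne\mu'$. Since $X_a$ has an affine paving, it suffices to treat the class of an irreducible closed subvariety $X\subset X_a$.

The functions
$$\varepsilon_i(L)=\dim L_i/(tL_{i-1}+L_{i+1})$$
are upper semicontinuous. If they all vanish at $L$, then repeated substitution gives $L_i=tL_{i-1}+L_k$. It follows that $L_i=t^iL_0+L^\mu$ and $a=\mu'$. So for some $i$ the generic value $r$ of $\varepsilon_i$ on $X$ is positive. Fix this $i$ and argue by descending induction on $r$.

Put $b=a+r\alpha_i$, and consider the projections $p_1:Z\to Y_b$ and $p_2:Z\to Y_a$ of $Z=Z^r_{i,b}$. Define the open sets
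$$Y_b^\circ=\{\varepsilon_i=0\},\qquad Y_a^\circ=\{\varepsilon_i\le r\}.$$
We have $\varepsilon_i\circ p_2=\varepsilon_i\circ p_1+r$, so
$$Z^\circ:=p_1^{-1}(Y_b^\circ)=p_2^{-1}(Y_a^\circ).$$

The kernel and cokernel of $t$ on $L_{i-1}/L_{i+1}$ have equal dimension. So over $Y_b^\circ$ the spaces $(L_{i-1}\cap t^{-1}L_{i+1})/L_i$ form a vector bundle of rank $b_i-b_{i+1}$, and $Z^\circ$ is its Grassmann bundle of $r$-planes.

The map $p_2:Z^\circ\to Y_a^\circ$ is proper and maps bijectively onto $\{\varepsilon_i=r\}$. Indeed, the smaller $i$-th lattice is recovered as $tL_{i-1}+L_{i+1}$.

Thus $[X\cap Y_a^\circ]$ is the push-forward of a cycle on the Grassmann bundle over $X_b\cap Y_b^\circ$. By the basis theorem for Chow groups of Grassmann bundles [Fu, §14.6], that cycle has the form $\sum_c g_c\cap p_1^*[X_c]$. Here the $g_c$ are integral symmetric polynomials in the Chern roots of $L_i'/L_i$, and the $X_c$ are subvarieties of $X_b\cap Y_b^\circ$. Therefore the Chow class
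$$[X]-\sum_cp_{2*}\big(g_c\cap p_1^![\overline{X_c}]\big)$$
vanishes on $X_a\cap Y_a^\circ$. It is consequently a combination of subvarieties on which $\varepsilon_i>r$. Their classes lie in $U^{\ge0}v$ by the descending induction.

Each term of the sum equals $\pm F_i^r(g_c)[\overline{X_c}]$. This lies in $U^{\ge0}v$ by Proposition 4.1 and the outer induction. Hence so does $[X]$. ∎

## 5. Proofs of Theorems A and C

Precisely, $\Xi_{\kappa\lambda}$ is any set of degree-zero morphisms $\mathcal E_\kappa\to\mathcal E_\lambda$ that maps to a basis of $\operatorname{Hom}^0(\Delta_\kappa,\mathcal E_\lambda)$. Since $\mathcal E_\lambda$ is perverse, its leaves have nonnegative degree. The sets $\Xi_{\kappa\lambda}$ form the degree-zero part of some system of leaves.

**Proposition 5.1.** *The morphisms $\chi\circ\Psi_{\nu,J}:\mathcal E_\mu\to\mathcal E_\lambda$, for $\mu\le\kappa\le\lambda$, $\chi\in\Xi_{\kappa\lambda}$ and $(\nu,J)\in\mathrm{RC}(\kappa,\mu)$, form a system of leaves for $\mathcal E_\lambda$.*

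*Proof.* Fix $\mu$, and write $\mathsf K(A)$ for the costalk of $A$ at $L^\mu$. Identify $\mathsf K(\mathcal E_\mu)$ with $\Bbbk v$. Let $\mathsf K'\subset\mathsf K(\mathcal E_\lambda)$ be the span of the vectors $\chi\Psi_{\nu,J}(v)$.

**Spanning.** We prove by induction on $\kappa\le\lambda$ that every degree-zero morphism $\chi:\mathcal E_\kappa\to\mathcal E_\lambda$ sends $\mathsf K(\mathcal E_\kappa)$ into $\mathsf K'$. The case $\chi=\mathrm{id}$ then gives $\mathsf K'=\mathsf K(\mathcal E_\lambda)$. We may assume $\mu\le\kappa$, since otherwise $\mathsf K(\mathcal E_\kappa)=0$.

Apply Lemma 2.1 over $\Bbbk$ to the functor $\operatorname{Hom}(\mathcal E_\kappa,-)$. The space $\operatorname{Hom}(\mathcal E_\kappa,\nabla_\eta)$ lies in nonnegative degrees and vanishes unless $\eta\le\kappa$. For $\eta=\kappa$, its degree-zero part is spanned by the image of the identity.

Hence $\chi$ is a linear combination of elements of $\Xi_{\kappa\lambda}$ and of composites of degree-zero maps $\mathcal E_\kappa\to\mathcal E_\eta\to\mathcal E_\lambda$ with $\eta<\kappa$. By induction, we may assume $\chi\in\Xi_{\kappa\lambda}$.

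The projection $M_{\kappa'}\to\mathsf K(\mathcal E_\kappa)$ is surjective. By Propositions 3.1, 4.1 and 4.2, the space $\mathsf K(\mathcal E_\kappa)$ is therefore spanned by

- the vectors $\Psi_{\nu,J}(v)$ for $(\nu,J)\in\mathrm{RC}(\kappa,\mu)$, and
- the images of $\mathsf K(C_{\kappa'+r\alpha_i})$ under the degree-zero morphisms $\mathrm{pr}_\kappa\circ F_i^r(1)$, for $r\ge1$.

The map $\chi$ sends vectors of the first kind into $\mathsf K'$ by definition. For the second kind, the decreasing rearrangement of $\kappa'+r\alpha_i$ strictly dominates $\kappa'$. So the perverse parity complex $C_{\kappa'+r\alpha_i}$ is a sum of objects $\mathcal E_\eta$ with $\eta<\kappa$, and the induction hypothesis applies.

**Counting.** Expand the character of $\mathcal E_\lambda$ in the spherical Kazhdan–Lusztig basis, with coefficients $n_\kappa\in\mathbb Z[q^{\pm1/2}]$. By Lusztig's theorem [Lu] that the spherical Kazhdan–Lusztig polynomials are the Kostka–Foulkes polynomials, any system of leaves satisfies
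$$\sum_{\psi\in\mathcal L_\mu(\mathcal E_\lambda)}q^{\deg\psi/2}=\sum_\kappa n_\kappa K_{\kappa\mu}(q)\qquad\text{for all }\mu .$$
The left sides lie in $\mathbb Z[q^{1/2}]$. By unitriangularity, so do the $n_\kappa$. They are also bar-invariant, because $\mathcal E_\lambda$ is self-dual. Hence they are constants.

Setting $q=0$ gives $n_\kappa=|\Xi_{\kappa\lambda}|$. Setting $q=1$ and using (1.4) gives
$$\dim\mathsf K(\mathcal E_\lambda)=\sum_\kappa|\Xi_{\kappa\lambda}|\cdot|\mathrm{RC}(\kappa,\mu)| .$$
So the spanning family is a basis. ∎

*Proof of Theorem C.* The map $\varpi$ is smooth, so the costalk of $\varpi^*A$ at $z$ is a shift of the costalk of $A$ at $\varpi(z)$. By Proposition 5.1, it remains to show that $\delta_z$ induces a nonzero map to the one-dimensional costalk of $B_{\theta(\mu)}$ at $z$.

Let $\pi$ be the Bott–Samelson resolution for the chosen word of $\theta(\mu)$. The dot diagram is the push-forward along the closed embedding of the Bott–Samelson variety of the subword. It therefore sends the generator to the class of a point in $H_0(\pi^{-1}(z))$.

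Over the smooth open set $\varpi^{-1}(\mathrm{Gr}_\mu)$, the sheaf $B_{\theta(\mu)}$ is a shifted constant sheaf. Over that set, the degree-zero morphisms $\pi_*\Bbbk\to\Bbbk$ form the top Borel–Moore homology of an irreducible variety, which is one-dimensional. So the projection to $B_{\theta(\mu)}$ restricts to a nonzero multiple of the push-forward along $\pi$. This sends the class of a point to a generator. ∎

*Proof of Theorem A.* In characteristic zero, $\mathcal E_\lambda=\mathrm{IC}_\lambda$. Thus $\Xi_{\kappa\lambda}=\emptyset$ for $\kappa<\lambda$, and we may take $\Xi_{\lambda\lambda}=\{\mathrm{id}\}$. Apply Theorem C. ∎

## 6. The lowest cell

In this section $\operatorname{char}\Bbbk=0$, and we suppress normalizing shifts.

An element $u\in W$ is *primitive for $P_0$* if its alcove lies in the box where all finite simple roots take values between $0$ and $1$. Rotating the Dynkin diagram defines the primitive elements for $Q=P_j$. There are $(n-1)!$ of them, and each is minimal in its coset $W_Qu$. Let $E_u$ be the $Q$-equivariant IC sheaf of $\overline{QuI/I}$.

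Write $A\mapsto A^\vee$ for the equivalence induced by $g\mapsto g^{-1}$. It reverses convolution and carries systems of leaves to systems of leaves. Rotations of the Dynkin diagram also preserve systems of leaves.

We use Xi's factorization theorem [Xi]; see also [Bl, §§3–4]. It states that, up to rotation, each $x\in\mathbf c_0$ is $u_1^{-1}\theta(\lambda)u_2$, with $u_1$ primitive for $P_0$ and $u_2$ primitive for $P_{|\lambda|}$, and that
$$B_x\cong E_{u_1}^\vee*\mathcal E_\lambda*E_{u_2}.\tag{6.1}$$
The convolutions are taken over these two parahoric subgroups. The references prove equality of characters, which gives (6.1) by the decomposition theorem.

### 6.1. The table of a primitive element

Fix $Q=P_j$, a primitive element $u$ for $Q$, and a reduced word for $u$. Let $Y^u$ be the Bott–Samelson variety of the reversed word, with its natural map $\beta:Y^u\to G/Q$. Then $E_u^\vee$ is a summand of $\beta_*\Bbbk$.

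Let $P\in\{I,P_0\}$. For a $P$-orbit $O\subset G/Q$ and $z\in W$, put
$$D_{O,z}=\beta^{-1}(z^{-1}O)\subset Y^u .$$

Choose a cocharacter $\gamma$ of the maximal torus extended by loop rotation that is positive on all positive affine roots. The $I$-orbits in $G/Q$ are its attracting sets. The Białynicki-Birula cells of $z^{-1}\gamma$ give an affine paving of $Y^u$, indexed by the subexpressions of the word. The locally closed set $D_{O,z}$ is a union of these cells.

Only finitely many pavings occur as $z$ varies. Indeed, in a fixed equivariant projective embedding of $Y^u$, the attracting sets depend only on how the cocharacter orders finitely many weights. So there are only finitely many pairs consisting of a paving and a set $D_{O,z}$.

The closures of the cells in $D_{O,z}$ give a basis of $H_*^{BM}(D_{O,z})$. The inclusion of the summand $E_u^\vee$ induces a surjection
$$H_*^{BM}(D_{O,z})=H_c^\bullet(z^{-1}O,\beta_*\Bbbk)^*\longrightarrow H_c^\bullet(z^{-1}O,E_u^\vee)^* .\tag{6.2}$$
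This map depends only on $D_{O,z}$, because $z^{-1}O\cap\beta(Y^u)=\beta(D_{O,z})$.

For each of the finitely many pairs, retain the lexicographically first set of cells whose classes map to a basis under (6.2). These sets of subexpressions form the *table* of $u$. If $\ell(u)\le1$, then $\beta$ is a closed embedding and all cells of $D_{O,z}$ are retained.

### 6.2. Attaching the tabulated pieces

Let $O'=PzI/I$, with $z$ minimal in $W_Pz$. Take the standard $P$-equivariant resolutions $\widetilde O$ and $\widetilde{O'}$ of the two orbit closures. The first is some $Y_{\mu'}$ or a Bott–Samelson variety. The second is $P\times^I\mathrm{BS}(\underline z)$.

Let $\Gamma$ be the smooth projective variety of pairs consisting of a point of $\widetilde O$ and a gallery in $G/I$ of the type of the chosen word for $u$, such that the point and the start of the gallery have the same image in $G/Q$. Map $\Gamma$ to $G/I$ by the end of the gallery. The direct image of $\Bbbk_\Gamma$ has $\mathcal E_O*E_u$ as a summand. In the fibre of $\Gamma$ over $z$, the open part lying above $O$ is $z\cdot D_{O,z}$.

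Let $\mathfrak c\subset D_{O,z}$ be a retained cell. By minimality of $z$, the stabilizer of $zI$ in $P$ is $I\cap zIz^{-1}$. This group preserves $z\mathfrak c$, because $\gamma$ contracts $I$ to the torus. So the closure of $P\cdot z\mathfrak c$ in $\widetilde{O'}\times_{G/I}\Gamma$ is a $P$-stable subvariety whose fibre over $z$ is $\overline{z\mathfrak c}$.

The fundamental class of this subvariety, composed with the inclusion and projection of summands, defines a morphism
$$\chi_{\mathfrak c}:\mathcal E_{O'}\longrightarrow\mathcal E_O*E_u .$$

**Lemma 6.1.** *Let $A$ be a $P$-equivariant parity complex on $G/Q$ with a system of leaves. Then the sets*
$$\mathcal L_{O'}(A*E_u)=\bigsqcup_O\ \{(\psi*\mathrm{id})\circ\chi_{\mathfrak c}:\ \psi\in\mathcal L_O(A),\ \mathfrak c\subset D_{O,z}\text{ retained}\}\tag{6.3}$$
*form a system of leaves for $A*E_u$.*

*Proof.* Let $\Phi(A)$ be the costalk of $A*E_u$ at $z$.

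For a $Q$-equivariant complex $E$ on $G/I$, proper base change identifies the stalk of $\Delta_O*E$ at $z$ with $H_c^\bullet(z^{-1}O,E^\vee)$, functorially in $E$. By Verdier duality, $\Phi(\nabla_O)$ is thus the target of (6.2). Moreover, (6.2) is the map on costalks induced by the projection $(\beta_*\Bbbk)^\vee\to E_u$.

The correspondence defining $\chi_{\mathfrak c}$ sends the generator at $z$ to the class $[\overline{z\mathfrak c}]$ in the homology of the fibre of $\Gamma$. The map $\mathcal E_O\to\nabla_O$ corresponds to restricting this class to the open part $z\cdot D_{O,z}$. So $\chi_{\mathfrak c}$ gives an element of $\Phi(\mathcal E_O)$ whose image in $\Phi(\nabla_O)$ is the image of the class of $\mathfrak c$ under (6.2).

These images form a basis, by the definition of the table. Lemma 2.1 completes the proof. ∎

*Proof of Theorem B.* By Proposition 5.1, the ladders $\Psi_{\nu,J}$ form a system of leaves for $\mathcal E_\lambda$. Lemma 6.1 with $P=P_0$ and $u=u_2$ gives a system for $\mathcal E_\lambda*E_{u_2}$.

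Apply $\vee$, then Lemma 6.1 with $P=I$ and $u=u_1$, and then $\vee$ again. The result is a system of leaves for $E_{u_1}^\vee*\mathcal E_\lambda*E_{u_2}$, which is $B_x$ by (6.1). The tables used depend only on $u_1$ and $u_2$. Corollary 2.2 now gives the basis of $\operatorname{Hom}(B_x,B_y)$. ∎
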